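\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round,authoryear]{natbib}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\pw}{\mathcal P_\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\convD}{\rightsquigarrow}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\col}{col}

\title{Combining Many IV Specifications\\ without Identification Conditions}
\author{Claude}
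\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dou, Min, Wang, and Zhang combine a Wald statistic based on strong low-dimensional instruments with jackknife Lagrange multiplier and Anderson--Rubin statistics from one many-instrument specification. We give a closed-form test for clustered data that combines a growing number of specifications and has asymptotically exact size however weak the instruments are. When the total information grows faster than the number of combined statistics, its whole power curve converges uniformly to that of the best linear combination. The threshold is sharp: in a Gaussian design where the two grow at the same rate, no valid test attains this curve.
\end{abstract}

\section{Introduction}

One empirical study often contains several instrumental variables (IV) regressions for the same coefficient. With the data of \citet{AK91}, schooling can be instrumented by three quarter-of-birth dummies, by 180 interactions, or by 1,530. Shift-share studies face a similar choice between one aggregate instrument and the shares behind it. The researcher rarely knows which specification is the most informative, or whether any of them is informative at all.

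\citet{DMWZ}, henceforth DMWZ, show how to use two specifications together. They combine a Wald statistic from low-dimensional IVs with leave-one-cluster-out Lagrange multiplier (LM) and Anderson--Rubin (AR) statistics from many IVs. Their main result, Theorem 4.2, gives the validity and optimality of the combination, subject to two restrictions. First, the low-dimensional IVs must be strong. Their Appendix A lets these IVs be weak, but only if the many IVs are strong and either there is a single low-dimensional IV or the concentration parameter is of smaller order than the number of instruments. Second, only one many-IV specification may enter. We ask whether both restrictions can be lifted, and how many specifications can be combined at no first-order cost.

Specifically, we take $d_z$ low-dimensional IVs and $L$ many-IV specifications. These give $J=d_z+2L$ statistics, and $J$ may diverge. Let $\I_n$ be the information in the best linear combination of these statistics. We construct a test with two properties (Theorem \ref{thm:main}). Its null rejection probability converges to the nominal level, with no condition on the strength of any instrument. Moreover, if $\I_n/J\to\infty$, its power converges to that of a two-sided normal test with noncentrality $\I_n(\beta-\beta_0)^2$, uniformly over all $\beta\in\R$. It does not matter which specifications supply the information.

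The condition $\I_n/J\to\infty$ cannot be weakened (Theorem \ref{thm:lower}). For each finite $\kappa>0$ there is a Gaussian design with $\I_n/J\to\kappa$ in which every valid test, whether or not it uses our statistics, loses a fixed fraction of the noncentrality at some first stage. For $\kappa=\infty$, the same bound shows that our test has the best possible worst-case two-sided power in that design.

The construction starts from the fact that all $J$ statistics span the moments of a single linear IV regression. Its instruments are the low-dimensional IVs and the jackknife fitted values of both the regressor and the outcome. We estimate the combination weights so that they are asymptotically independent of these moments. This gives validity even when the weights cannot be estimated consistently. A second, vanishing part of the level protects power against distant alternatives.

One restriction remains. We need $J^2\lambda_n\to0$, where $\lambda_n$ is a measure of leverage. In balanced designs it suffices that each specification has many more than $J^3$ instruments. We do not know whether another test can dispense with a condition of this kind.

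\vspace{0.1in}
\noindent\textbf{Relation to the literature.} Jackknife AR and LM tests for one many-IV specification are developed by \citet{MS22}, \citet{MO24} and, under clustering, \citet{Lig23}; see also \citet{CMS26}. \citet{LWZ24} and \citet{HWG26} combine the two tests, and \citet{Nav23} gives a jackknife K test for one first-stage smoother. These papers do not combine several specifications. DMWZ remark that null-imposed statistics would be robust when both of their instrument sets are weak, but they do not develop such a test.

Our first statistic is the K statistic of \citet{Kle05}, applied to data-dependent instruments. Pairing it with the overidentification statistic is also his idea. Letting the pairing depend on a conditioning statistic follows \citet{Mor03} and \citet{And16}. \citet{AS07} and \citet{NW09} justify such tests for a growing number of ordinary moments, and \citet{CJ09} give the efficiency cost of many instruments. Our threshold counts specifications, each of which contains many instruments. It parallels the cost of linear aggregation in regression \citep{Tsy03}. Our Gaussian approximation follows the approach of \citet{NPR10}.

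\vspace{0.1in}
\noindent\textbf{Structure of the paper:} Section \ref{sec:model} defines the model and the test. Section \ref{sec:theory} states the results and compares them with those of DMWZ. Section \ref{sec:concl} concludes. The proofs are in the Appendix.

\vspace{0.1in}
\noindent\textbf{Notation.} The rows of $A$ in cluster $g$ form $A_{[g]}$. For square $A$, its $(g,h)$ block is $A_{[g,h]}$, its block-diagonal part is $\bar A$, and $A$ is \emph{hollow} if $\bar A=0$. We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm. Stochastic orders of vectors and matrices refer to $\|\cdot\|$. The constant $C$ does not depend on $n$, and $\asymp$ means equality up to such constants. The $p$-quantile of $\chi^2_k$ is $c_k(p)$. For a fixed level $\alpha\in(0,1)$, let $\pw(t)=\PP(\chi^2_1(t)>c_1(1-\alpha))$, where $t$ is the noncentrality.

\section{Model and Preliminaries}\label{sec:model}

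\subsection{Setup}

There are $n$ observations in $G$ clusters, the largest of which has size $\bar n$. In vector form,
\[
\tilde Y=\tilde X\beta+W\gamma+\tilde e,\qquad \tilde X=\tilde\Pi+\tilde V .
\]
The controls $W$, the instruments and the first stage $\tilde\Pi$ are nonrandom, and $W$ has a fixed number of columns. The error vectors $\eps_g=(\tilde e_{[g]}^\top,\tilde V_{[g]}^\top)^\top$ have mean zero and are independent across clusters. Let $P_W$ be the projection on $\col(W)$ and $M=I_n-P_W$. Dropping a tilde means multiplying by $M$, so that $Y=X\beta+e$ and $X=\Pi+V$. We test $\mathcal H_0:\beta=\beta_0$ against $\beta\ne\beta_0$, and write $u=Y-X\beta_0$.

The low-dimensional IVs form an $n\times d_z$ matrix $z=Mz$ of full column rank, with $d_z\ge0$. The $L\ge1$ many-IV specifications are given by orthogonal projections $P_1,\dots,P_L$ of ranks $K_1,\dots,K_L$. Put
\[
A_l=P_l-\bar P_l,\qquad K_*=\min_l K_l,\qquad J=d_z+2L .
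\]
All of these objects, and the distribution of the errors, may change with $n$.

\subsection{Test Statistics}

Define the $n\times J$ instrument matrix and the associated moments by
\[
F=\big[\,z,\ MA_1X,\dots,MA_LX,\ MA_1Y,\dots,MA_LY\,\big],\qquad S=F^\top u,\qquad \hat D=F^\top X .
\]
The linear combinations of $S$ are exactly those of $z^\top u$, the LM numerators $X^\top A_lu$, and the null-imposed AR numerators $u^\top A_lu$. For $v\in\R^n$, let
\[
\psi_g(v)=F_{[g]}^\top v_{[g]},\qquad
\eta_g(v)=\psi_g(v)+\begin{pmatrix}0_{d_z}\\ \big(X_{[g]}^\top (MA_lv)_{[g]}\big)_{l\le L}\\ \big(Y_{[g]}^\top (MA_lv)_{[g]}\big)_{l\le L}\end{pmatrix}.
\]
Without controls, $\eta_g(v)$ is the amount by which $F^\top v$ falls when cluster $g$ is set to zero in $X$, $Y$ and $v$. We estimate the variance of $S$ and its covariance with $\hat D$ by
\[
\hat\Sigma=\frac12\sum_g\big\{\eta_g(u)\psi_g(u)^\top+\psi_g(u)\eta_g(u)^\top\big\},\qquad
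\hat\Gamma=\sum_g\eta_g(X)\psi_g(u)^\top .
\]
We also need $\hat H=\sum_g\psi_g(X)\psi_g(X)^\top$.

\subsection{Combination Test}

Let $\hat R=\hat D-\hat\Gamma\hat\Sigma^{-1}S$ and
\[
T=\frac{\hat R^\top\hat\Sigma^{-1}S}{(\hat R^\top\hat\Sigma^{-1}\hat R)^{1/2}},\qquad
Q=S^\top\hat\Sigma^{-1}S,\qquad
\hat r=\hat R^\top\big(\hat H+\hat\Gamma\hat\Sigma^{-1}\hat\Gamma^\top\big)^{-1}\hat R .
\]
Thus $T$ is a standardized combination of the $J$ moments with weights $\hat\Sigma^{-1}\hat R$, and $\hat r$ measures identification strength. With $\hat w=1/(2+\min\{\hat r,K_*\})$, our test is
\begin{equation}\label{eq:test}
\phi_n=\mathbf 1\Big\{T^2>c_1\big((1-\alpha)^{1-\hat w}\big)\ \text{ or }\ Q-T^2>c_{J-1}\big((1-\alpha)^{\hat w}\big)\Big\}.
\end{equation}
We set $\phi_n=1$ if $\hat\Sigma$ or $\hat H$ is not positive definite, or if $\hat R=0$. Under the null this event has vanishing probability. The test requires no preliminary estimator, sample splitting or simulation.

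\section{Large-Sample Theory}\label{sec:theory}

\subsection{General Assumptions}

Let $\mathcal A$ be the linear span of $A_1,\dots,A_L$, and let $\Theta=\col(z)\times\mathcal A\times\mathcal A$. Each $\theta=(a,A,B)\in\Theta$ defines the combined instrument $F_\theta=a+M(AX+Be)$, whose mean is $f_\theta=a+MA\Pi$. Since $Y=X\beta+e$, these are precisely the linear combinations of the columns of $F$. Define
\[
S^0(\theta)=(f_\theta+A\tilde V+B\tilde e)^\top\tilde e,\qquad \Sigma(\theta)=\Var S^0(\theta),\qquad D(\theta)=f_\theta^\top\Pi .
\]
To first order, the moment $F_\theta^\top u$ has variance $\Sigma(\theta)$ and mean $(\beta-\beta_0)D(\theta)$. The information in the best combination is therefore
\[
\I_n=\max_{\theta\ne0}\frac{D(\theta)^2}{\Sigma(\theta)} .
\]
It does not depend on $\beta$. We measure leverage by
\[
\ell_n=\sup_{(a,A)\neq0}\frac{\|f_\theta\|_\infty^2}{\|f_\theta\|^2+\|A\|_F^2},\qquad
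\lambda_n=\bar n\Big(\frac1{K_*}+\ell_n+\max_i (P_W)_{ii}\Big).
\]

\begin{ass}\label{ass:err}
For every $g$ and $v$, $\E(v^\top\eps_g)^2\ge\|v\|^2/C$, $\E(v^\top\eps_g)^4\le C\|v\|^4$, and $\|\Pi_{[g]}\|\le C$.
\end{ass}

\begin{ass}\label{ass:des}
\begin{enumerate}[label=\arabic*.,ref=\theass.\arabic*]
\item\label{ass:overlap} $\|\sum_lP_l\|\le C$;
\item\label{ass:riesz} $\|\sum_lc_lA_l\|_F^2\ge C^{-1}\sum_lc_l^2K_l$ for all $c\in\R^L$;
\item\label{ass:growth} $J^2\lambda_n\to0$.
\end{enumerate}
\end{ass}

\begin{rem}
Neither assumption bounds identification strength from below, and $\Pi=0$ is allowed. Assumption \ref{ass:err} follows from Assumption 1 of DMWZ. Unlike theirs, it allows growing clusters, provided that dependence within clusters is weak and $\|\Pi_{[g]}\|$ stays bounded. Assumptions \ref{ass:overlap} and \ref{ass:riesz} limit overlap and redundancy among the specifications; the former is automatic for bounded $L$. For bounded $J$ and $\bar n$, Assumption \ref{ass:growth} asks only for $K_*\to\infty$ and vanishing leverage. A specification with few instruments should be placed in $z$.
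\end{rem}

The test depends on the $A_l$ only through their span and $K_*$. Nested specifications can therefore be replaced by their successive differences, which are mutually orthogonal projections. The next result gives primitive conditions, with $P_z$ denoting the projection on $\col(z)$.

\begin{prop}\label{prop:prim}
\begin{enumerate}
\item If the $P_l$ are mutually orthogonal and $P=\sum_lP_l$ satisfies $\|\bar P\|\le c<1$, then Assumptions \ref{ass:overlap} and \ref{ass:riesz} hold.
\item If Assumptions \ref{ass:err}, \ref{ass:overlap} and \ref{ass:riesz} hold and $\max_l\|MA_l\Pi\|_\infty\le C$, then $\ell_n\le C\{L+n\max_i(P_z)_{ii}\}/K_*$.
\end{enumerate}
\end{prop}

In the setting of part 2, suppose that clusters are bounded and the leverages of $z$ and $W$ are $O(J/n)$. Then $J^3=o(K_*)$ implies Assumption \ref{ass:growth}.

\subsection{Asymptotic Efficiency Properties}

\begin{thm}\label{thm:main}
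Suppose that Assumptions \ref{ass:err} and \ref{ass:des} hold.
\begin{enumerate}
\item If $\beta=\beta_0$, then $\E[\phi_n]\to\alpha$.
\item If $\I_n/J\to\infty$, then
\[
\sup_{\beta\in\R}\Big|\E_\beta[\phi_n]-\pw\big(\I_n(\beta-\beta_0)^2\big)\Big|\to0 .
\]
\end{enumerate}
\end{thm}

\begin{rem}
Part 1 holds along every sequence of designs that satisfies the assumptions. Inverting $\phi_n$ therefore gives confidence sets whose coverage is asymptotically exact, uniformly over identification strength. Part 2 covers local, intermediate and fixed alternatives together, so in the limit there is no region in which power dips.
\end{rem}

\begin{rem}
Let $\beta-\beta_0=\delta/\sqrt{\I_n}$ in part 2. By \eqref{eq:S} and Lemma \ref{lem:clt}, every nonrandom standardized combination of the $J$ moments is asymptotically normal with unit variance and mean at most $|\delta|$ in absolute value. The best one has mean $\delta$, and $\phi_n$ matches it. For fixed $J$, the limit of $S$ is a Gaussian shift, and $\pw(\delta^2)$ is the power of the uniformly most powerful unbiased test in that limit. This is the sense of optimality that DMWZ take from \citet{Mul11}.
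\end{rem}

We next show that the condition in part 2 is needed. Consider singleton clusters, no controls and $d_z=0$. The sample consists of $LK$ groups of size $m$, indexed by $(l,k)$, and $P_l$ projects on the dummies of groups $(l,1),\dots,(l,K)$. Let
\[
L\to\infty,\quad m\to\infty,\quad L^2=o(K),\quad \kappa_n\to\kappa\in(0,\infty],\quad \kappa_n=o(K),\quad \tau=(4\kappa_n/K)^{1/2}.
\]
Let $\mathcal F_n$ be the set of first stages that equal $\pi_{lk}/\sqrt m$ on group $(l,k)$, where
\[
\pi_{lk}=\sqrt\tau\,b_l s_{lk},\qquad b_l\in\{0,1\},\qquad s_{lk}\in\{-1,1\},\qquad \Big|\sum_lb_l-L/2\Big|\le L^{2/3}.
\]
Thus about half of the specifications are relevant. Under $\PP_{\Delta,\Pi}$, let $\beta=\beta_0+\Delta$ and $e=\nu-\Delta V$, where $\nu$ and $V$ are independent $\mathcal N(0,I_n)$ vectors.

\begin{thm}\label{thm:lower}
Fix $\delta\ne0$ and let $\Delta_n=\delta/\sqrt{\kappa_nJ}$. Uniformly over $\Pi\in\mathcal F_n$ and $|\Delta|\le|\Delta_n|$, Assumptions \ref{ass:err} and \ref{ass:des} hold and $\I_n/(\kappa_nJ)\to1$. Every sequence of tests $\varphi_n$ with $\limsup_n\max_{\Pi\in\mathcal F_n}\E_{0,\Pi}[\varphi_n]\le\alpha$ satisfies
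\[
\limsup_{n\to\infty}\ \min_{\Pi\in\mathcal F_n}\ \frac{\E_{\Delta_n,\Pi}[\varphi_n]+\E_{-\Delta_n,\Pi}[\varphi_n]}2\ \le\ \pw\Big(\frac{\delta^2}{1+e^{-2\kappa}}\Big).
\]
\end{thm}

\begin{rem}
For finite $\kappa$ the bound is strictly below $\pw(\delta^2)$. The conclusion of Theorem \ref{thm:main}, part 2, then fails for every valid test, including tests that know the error distribution under the null and use all the data. For $\kappa=\infty$ the bound equals $\pw(\delta^2)$, and $\phi_n$ attains it. We do not claim that the constant is sharp for finite $\kappa$.
\end{rem}

\subsection{Quantifying the Efficiency Improvement}

DMWZ work with one projection $P$ of rank $K$. Under their Assumptions 1--4 and the alternatives $\beta-\beta_0=\delta d_n$ of their Theorem 4.1, their Wald, LM and AR statistics are asymptotically normal with unit variances and mean $\delta(a_1,a_2,0)^\top$. The Wald--LM correlation is $\rho_1$, the LM--AR correlation is $\rho_2$, and the remaining correlation is zero. Their test has limiting power $\pw(\delta^2\Lambda)$, where
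\[
\Lambda=\frac{(1-\rho_2^2)a_1^2-2\rho_1a_1a_2+a_2^2}{1-\rho_1^2-\rho_2^2}.
\]

\begin{cor}\label{cor:dmwz}
Suppose that the conditions of Theorem 4.1 of DMWZ hold.
\begin{enumerate}
\item Let $\col(z)$ contain their low-dimensional IVs and let $P-\bar P\in\mathcal A$. If Assumption \ref{ass:des} holds and $\I_n/J\to\infty$, then $\liminf_n\E[\phi_n]\ge\pw(\delta^2\Lambda)$ under their alternatives.
\item If we use their $z$ and take $L=1$ and $P_1=P$, then the conditions in part 1 hold whenever $d_z=1$ or the rows of $z$ satisfy $\max_i\|z_i\|^2=o(K)$.
\end{enumerate}
\end{cor}

The row bound for $d_z>1$ is the only condition that we add to theirs. It is needed because we use all of $\col(z)$ rather than one direction in it. It holds for bounded instruments, and it follows from their Assumption 1 when $K\asymp n$.

The gain can be unbounded. Take the grouped design above with independent standard normal errors, and suppose that only the first specification is relevant, with $\|\Pi\|^2=\mu^2$. Pooling all $LK$ instruments into one specification gives information $(1+o(1))\mu^4/(\mu^2+LK)$. Keeping the specifications apart gives $(1+o(1))\mu^4/(\mu^2+K)$. If $\sqrt{LK}\ll\mu^2\ll K$ and $\Pi$ is spread evenly over the relevant groups, Theorem \ref{thm:main} applies. Our test then detects alternatives that are closer to the null by a factor $\sqrt L$, without knowing which specification is relevant.\footnote{There is no conflict with the optimality in DMWZ when it is read as in their introduction, that is, relative to tests based on their three statistics. The theorem of \citet{Mul11} on which it rests compares only tests that stay valid whenever those statistics have the stated limit.}

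\section{Conclusion}\label{sec:concl}

Combining IV specifications requires no assumption about which of them is strong, or whether any is. It has no first-order cost as long as the number of statistics is small relative to the information they carry, and this threshold cannot be improved in general. Our results assume a fixed number of controls and the growth condition $J^2\lambda_n\to0$. Removing these conditions, and finding the best test when $\I_n$ is of order $J$, remain open. We have not studied finite-sample performance.

\appendix

\section{Technical Lemmas}

Assumptions \ref{ass:err} and \ref{ass:des} hold throughout Appendices A and B. We drop the index $n$ from $\I_n$, $\ell_n$ and $\lambda_n$, and put
\[
\Delta=\beta-\beta_0,\qquad \omega^2=1+\I/K_*,\qquad \sigma^2=J+\I .
\]
Since $J/K_*\le J\lambda\to0$,
\begin{equation}\label{eq:omega}
J\omega^2\le C\sigma^2,\qquad\text{and}\qquad J\omega^2=o(\I)\ \text{ if }\ \I/J\to\infty .
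\end{equation}
Let $\eps=(\tilde e^\top,\tilde V^\top)^\top$ and $\Omega=\Var(\eps)$. Take a nonrandom vector $b$, a nonrandom matrix $\mathcal M$, and a nonrandom symmetric $\Xi$ that vanishes on pairs of coordinates from the same cluster. Then
\begin{align}
\Var(b^\top\eps+\eps^\top\Xi\eps)&=b^\top\Omega b+2\tr(\Xi\Omega\Xi\Omega)\asymp\|b\|^2+\|\Xi\|_F^2,\label{eq:var}\\
\E\|\mathcal M\eps\|^4&\le C\|\mathcal M\|_F^4 .\label{eq:four}
\end{align}
For a single row, \eqref{eq:four} follows from independence and Assumption \ref{ass:err}; Minkowski's inequality gives the general case. By \eqref{eq:var},
\begin{equation}\label{eq:norm}
\Sigma(\theta)\asymp\|f_\theta\|^2+\|A\|_F^2+\|B\|_F^2 .
\end{equation}

The statistics $T$, $Q$ and $\hat r$ do not change when the columns of $F$ are replaced by an invertible linear transformation of them and $\eta_g$ is transformed accordingly. We therefore fix a basis $\theta_j=(a_j,A^{(j)},B^{(j)})$, $j\le J$, of $\Theta$ that is orthonormal for $\Sigma$, and take the $F_{\theta_j}$ as the columns of $F$. We identify $\Theta$ with $\R^J$ and linear functionals on $\Theta$ with vectors. Then $\Var(S^0)=I_J$ and $\|D\|^2=\I$. Write $f_j=f_{\theta_j}$ and
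\[
m_g=\sum_j\big(\|f_{j,[g]}\|^2+\|A^{(j)}_{[g]}\|_F^2+\|B^{(j)}_{[g]}\|_F^2\big).
\]
Let $\cL_1,\dots,\cL_4$ be the matrices that send $(a,A,B)$ to $(0,A,0)$, $(0,B,0)$, $(0,0,A)$ and $(0,0,B)$, respectively. The coordinate of $\eta_g(v)-\psi_g(v)$ in direction $\theta$ is $X_{[g]}^\top(MAv)_{[g]}+e_{[g]}^\top(MBv)_{[g]}$. Hence
\begin{equation}\label{eq:eta}
\eta_g(X)=(I+\cL_1^\top)\psi_g(X)+\cL_2^\top\psi_g(e),\qquad
\eta_g(e)=\cL_3^\top\psi_g(X)+(I+\cL_4^\top)\psi_g(e).
\end{equation}
Finally, define $\xi'(\theta)=f_\theta^\top\tilde V$ and $\xi''(\theta)=\tilde V^\top A\tilde V$, and stack $S^0$, $\xi'$ and $\xi''$ into $\xi\in\R^{3J}$. By \eqref{eq:var} and \eqref{eq:norm}, $\|\Var(\xi)\|\le C$. Let
\[
D^0=D+(I+\cL_1^\top)\xi'+\xi''+\cL_2^\top S^0,\qquad \Gamma=\Cov(D^0,S^0),\qquad R=D^0-\Gamma S^0 .
\]
Then $R$ and $S^0$ are uncorrelated, and $R=D+\mathcal K\xi$ for a nonrandom matrix $\mathcal K$.

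\begin{lem}\label{lem:design}
We have $\|\cL_1\|+\|\cL_2\|+\|\Gamma\|+\|\mathcal K\|\le C\omega$ and $\|\cL_3\|+\|\cL_4\|\le C$. Moreover,
\[
\Big\|\sum_j\big\{(A^{(j)})^2+(B^{(j)})^2\big\}\Big\|\le \frac C{K_*},\qquad \max_gm_g\le C\lambda,\qquad \sum_gm_g\le CJ .
\]
\end{lem}

\begin{lem}\label{lem:lin}
We have $F^\top e=S^0+o_P(1)$, $\hat D=D^0+o_P(1)$, $\hat D-D=O_P(\omega\sqrt J)$, and $\E\|R\|^2\asymp\sigma^2$.
\end{lem}

\begin{lem}\label{lem:cov}
For any sequence $\Delta$,
\[
\hat\Sigma-I=O_P\big(\sqrt{J\lambda}+\omega|\Delta|(1+|\Delta|)\big),\qquad
\hat\Gamma-\Gamma=O_P\big(\omega\sqrt{J\lambda}+\omega|\Delta|\big).
\]
Also, $\hat H=H+o_P(1)$ for a nonrandom symmetric $H$ with eigenvalues in $[1/C,C]$.
\end{lem}

\begin{lem}\label{lem:clt}
Let $\xi^*\sim\mathcal N(0,\Var\xi)$. If the second and third derivatives of $h\in C^3(\R^{3J})$ are bounded by one as multilinear forms, then $|\E h(\xi)-\E h(\xi^*)|\le CJ\sqrt\lambda$.
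\end{lem}

\begin{lem}\label{lem:piv}
The variables $\|R\|/\sigma$, $\sigma/\|R\|$ and $(\|S^0\|^2-J)/\sqrt J$ are $O_P(1)$, and $R^\top S^0/\|R\|\convD\mathcal N(0,1)$.
\end{lem}

\section{Proofs of Technical Lemmas}

\subsection{Proof of Lemma \ref{lem:design}}

Since $\|\Pi_{[g]}\|\le C$ and $0\preceq\bar P_l\preceq I$, we have $\|\bar P_l\Pi\|^2\le\Pi^\top\bar P_l\Pi\le CK_l$. Also $\|A_l\|_F^2\le K_l$. The definition of $\I$ at $\theta=(0,A_l,0)$ and \eqref{eq:norm} now give
\[
\|P_l\Pi\|^2=\Pi^\top A_l\Pi+\Pi^\top\bar P_l\Pi\le C\sqrt{\I}\,\big(\|P_l\Pi\|+\sqrt{K_l}\big)+CK_l .
\]
Therefore $\|P_l\Pi\|^2\le C(\I+K_l)\le C\omega^2K_l$.

Let $P_c=\sum_lc_lP_l$ and $A=P_c-\bar P_c$. By Assumption \ref{ass:overlap}, $\|\sum_lP_lv_l\|^2\le C\sum_l\|v_l\|^2$ for all vectors $v_l$. It follows that $\|P_c\Pi\|^2\le C\omega^2\sum_lc_l^2K_l$ and, column by column, that $\|P_c\|_F^2\le C\sum_lc_l^2K_l$. Moreover $\|\bar P_c\Pi\|^2\le C\|\bar P_c\|_F^2\le C\|P_c\|_F^2$. Assumption \ref{ass:riesz} then gives $\|A\Pi\|\le C\omega\|A\|_F$ for every $A\in\mathcal A$. Together with \eqref{eq:norm}, this bounds the $\cL_k$. The bounds on $\Gamma$ and $\mathcal K$ follow because $\|\Var(\xi)\|\le C$.

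By \eqref{eq:norm} and Assumption \ref{ass:riesz}, the map from $\theta$ to the coefficients $(c_l\sqrt{K_l})_{l\le L}$ of its component $A$ has norm at most $C$. Hence, for any unit vector $v$,
\[
\sum_j\|A^{(j)}v\|^2\le C\sum_l\frac{\|A_lv\|^2}{K_l}\le\frac{C}{K_*}\sum_lv^\top(P_l+\bar P_l)v\le\frac C{K_*},
\]
and the same holds for the $B^{(j)}$. For each observation $i$, $\sum_jf_{j,i}^2=\sup_\theta f_{\theta,i}^2/\Sigma(\theta)\le C\ell$. These two bounds give $m_g\le C\lambda$. The bound on $\sum_gm_g$ follows from \eqref{eq:norm}. \qed

\subsection{Proof of Lemma \ref{lem:lin}}

Direct expansion gives
\begin{align*}
F_\theta^\top e&=f_\theta^\top\tilde e+\tilde V^\top MAM\tilde e+\tilde e^\top MBM\tilde e,\\
F_\theta^\top X&=D(\theta)+(f_\theta+MA\Pi)^\top\tilde V+\tilde V^\top MAM\tilde V+(MB\Pi)^\top\tilde e+\tilde V^\top MBM\tilde e .
\end{align*}
Replacing $MAM$ by $A$ and $MBM$ by $B$ turns these into $S^0(\theta)$ and $D^0(\theta)$. For $x,y\in\{\tilde e,\tilde V\}$,
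\[
x^\top(A-MAM)y=(P_Wx)^\top P_WAMy+(P_Wy)^\top P_WAx .
\]
As $P_W$ has bounded rank, $\E\|P_Wx\|^2\le C$. By Lemma \ref{lem:design}, both $\E\sum_j\|P_WA^{(j)}x\|^2$ and $\E\sum_j\|P_WA^{(j)}My\|^2$ are at most $C/K_*$. The same holds for the $B^{(j)}$. The replacement thus changes both vectors by $O_P(K_*^{-1/2})$. The third claim follows from $\E\|D^0-D\|^2\le CJ\omega^2$.

Next, $\E\|R\|^2=\I+\tr\Var(R)\le C\sigma^2$ by \eqref{eq:omega}. For the lower bound, let $\theta=(a,0,0)$ or $\theta=(0,A,0)$. No coordinate of $S^0$ has a term that involves $\tilde V$ alone. The terms of $\theta^\top R$ in $\tilde V$ alone are therefore $a^\top\tilde V$ in the first case and $2(MA\Pi)^\top\tilde V+\tilde V^\top A\tilde V$ in the second. By \eqref{eq:var} and \eqref{eq:norm}, $\Var(\theta^\top R)\ge\Sigma(\theta)/C$ on each of these two subspaces. One of them has dimension at least $J/3$, so $\tr\Var(R)\ge J/C$. \qed

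\subsection{Proof of Lemma \ref{lem:cov}}

Put $X^0=\Pi+\tilde V$ and $e^0=\tilde e$. Let $F^0$ have columns $f_j+N_j\eps$, where $N_j=[B^{(j)},A^{(j)}]$. For $x,y\in\{X,e\}$, define $\psi_g^0(x)=F^{0\top}_{[g]}x^0_{[g]}$ and
\[
\hat H^{xy}=\sum_g\psi_g(x)\psi_g(y)^\top,\qquad \tilde H^{xy}=\sum_g\psi^0_g(x)\psi^0_g(y)^\top,\qquad H^{xy}=\E\tilde H^{xy}.
\]
Since the $A^{(j)}$ and $B^{(j)}$ are hollow, $F^0_{[g]}$ does not depend on $\eps_g$. Let $\mathcal D$ be block diagonal with blocks $\E\,x^0_{[g]}y_{[g]}^{0\top}$. Then $\|\mathcal D\|\le C$ and $H^{xy}=\E F^{0\top}\mathcal DF^0$. Because $\E\|F^0\theta\|^2\asymp\Sigma(\theta)$, we get $\|H^{xy}\|\le C$. For $x=y=X$ we have $\mathcal D\succeq I/C$, so $H:=H^{XX}\succeq I/C$.

\medskip\noindent\textbf{Step 1: $\E\|\tilde H^{xy}-H^{xy}\|_F^2\le CJ\lambda$.}
Write $\tilde H^{xy}=F^{0\top}\mathcal DF^0+\sum_g\zeta_g$, where
\[
\zeta_g=F^{0\top}_{[g]}\big(x^0_{[g]}y_{[g]}^{0\top}-\mathcal D_{[g,g]}\big)F^0_{[g]} .
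\]
Given the other clusters, $\zeta_g$ has mean zero. It is a sum of functions of $\eps_g$ and at most two other clusters. Its Hoeffding decomposition therefore involves only sets of at most three clusters that contain $g$. Orthogonality, the Cauchy--Schwarz inequality and \eqref{eq:four} give
\[
\E\Big\|\sum_g\zeta_g\Big\|_F^2\le3\sum_g\E\|\zeta_g\|_F^2\le C\sum_g\E\|F^0_{[g]}\|_F^4\le C\sum_gm_g^2\le CJ\lambda .
\]
The $(j,k)$ entry of $F^{0\top}\mathcal DF^0$ is $(f_j+N_j\eps)^\top\mathcal D(f_k+N_k\eps)$. By \eqref{eq:var}, the variances of its linear and between-cluster quadratic terms, summed over $j$ and $k$, are at most
\[
C\sum_{j,k}\big(\|N_k^\top\mathcal D^\top f_j\|^2+\|N_j^\top\mathcal Df_k\|^2+\|N_j^\top\mathcal DN_k\|_F^2\big)\le C\Big\|\sum_kN_kN_k^\top\Big\|\sum_gm_g\le CJ\lambda .
\]
Let $N_{jg}$ collect the columns of $N_j$ that multiply $\eps_g$. The within-cluster quadratic terms are independent across $g$. Their variances sum to at most $C\sum_g\E(\sum_j\|N_{jg}\eps_g\|^2)^2\le C\sum_gm_g^2\le CJ\lambda$, by \eqref{eq:four} and the symmetry of $A^{(j)}$ and $B^{(j)}$.

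\medskip\noindent\textbf{Step 2: Effect of the controls.}
We have
\[
\psi_g(x)-\psi_g^0(x)=F^{0\top}_{[g]}(x-x^0)_{[g]}+(F-F^0)_{[g]}^\top x_{[g]} .
\]
Here $x-x^0$ is $-P_W\tilde e$ or $-P_W\tilde V$, so $\max_g\|(x-x^0)_{[g]}\|^2=O_P(\lambda)$. Since $\E\|F^0\|_F^2\le CJ$, the squared norms of the first term sum over $g$ to $O_P(J\lambda)$.

Let $(w_k)$ be an orthonormal basis of $\col(W)$. Column $j$ of $F-F^0$ is
\[
-\sum_k\Big\{w_k\,(w_k^\top N_j\eps)+MA^{(j)}w_k\,(w_k^\top\tilde V)+MB^{(j)}w_k\,(w_k^\top\tilde e)\Big\}.
\]
For nonrandom $v$ we have $\E\sum_g(v_{[g]}^\top x_{[g]})^2\le C\|v\|^2$. By Lemma \ref{lem:design}, each of $\sum_j\E(w_k^\top N_j\eps)^2$, $\sum_j\|A^{(j)}w_k\|^2$ and $\sum_j\|B^{(j)}w_k\|^2$ is at most $C/K_*$. Also $w_k^\top\tilde V$ and $w_k^\top\tilde e$ are $O_P(1)$. The squared norms of the second term therefore sum to $O_P(1/K_*)$.

Hence the $G\times J$ matrices with rows $\psi_g(x)^\top$ and $\psi_g^0(x)^\top$ differ by $O_P(\sqrt{J\lambda})$. The latter has squared norm $\|\tilde H^{xx}\|=O_P(1)$ by Step 1. We conclude that
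\begin{equation}\label{eq:H}
\hat H^{xy}-H^{xy}=O_P(\sqrt{J\lambda}).
\end{equation}
In particular, $\hat H=\hat H^{XX}=H+o_P(1)$.

\medskip\noindent\textbf{Step 3: Centering.}
Define $\eta_g^0$ by \eqref{eq:eta} with $\psi^0_g$ in place of $\psi_g$. In direction $\theta$,
\begin{align*}
\eta_g^0(e)&=(f_\theta+A\tilde V+2B\tilde e)_{[g]}^\top\tilde e_{[g]}+(A\tilde e)_{[g]}^\top X^0_{[g]},\\
\eta_g^0(X)&=(f_\theta+MA\Pi+2A\tilde V+B\tilde e)_{[g]}^\top X^0_{[g]}+(MB\Pi+B\tilde V)_{[g]}^\top\tilde e_{[g]} .
\end{align*}
Thus neither $S^0-\eta^0_g(e)$ nor $D^0-\eta_g^0(X)$ depends on $\eps_g$. Moreover $S^0=\sum_g\psi^0_g(e)$, and $\psi_g^0(e)$ has mean zero given the other clusters. Therefore
\[
\E\sum_g\eta_g^0(e)\psi_g^0(e)^\top=I,\qquad \E\sum_g\eta_g^0(X)\psi_g^0(e)^\top=\Gamma .
\]
By \eqref{eq:eta}, \eqref{eq:H} and Lemma \ref{lem:design}, the corresponding sample sums equal $I+O_P(\sqrt{J\lambda})$ and $\Gamma+O_P(\omega\sqrt{J\lambda})$. Likewise $\sum_g\eta_g(x)\psi_g(y)^\top=O_P(\omega)$ for all $x,y\in\{X,e\}$. Substituting $u=e+\Delta X$ in $\hat\Sigma$ and $\hat\Gamma$ completes the proof. \qed

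\subsection{Proof of Lemma \ref{lem:clt}}

Each coordinate has the form $\xi_j=b_j^\top\eps+\eps^\top\Xi_j\eps$, with $\Xi_j$ as in \eqref{eq:var}. We first replace the $\eps_g$, one at a time, by independent Gaussian vectors with the same covariances. At step $g$ we have $\xi=\xi_{-g}+\mathcal M_g\eps_g$, where $(\xi_{-g},\mathcal M_g)$ is independent of $\eps_g$. The bound \eqref{eq:four} remains valid after any number of replacements, and applying it twice gives $\E\|\mathcal M_g\eps_g\|^4\le Cm_g^2$. In a Taylor expansion about $\xi_{-g}$, the terms of order at most two cancel. The total error is at most $C\sum_gm_g^{3/2}\le CJ\sqrt\lambda$.

We may now write $\xi_j=\tilde b_j^\top\zeta+\zeta^\top\tilde\Xi_j\zeta$, where $\zeta$ is standard normal, $\tilde b_j=\Omega^{1/2}b_j$ and $\tilde\Xi_j=\Omega^{1/2}\Xi_j\Omega^{1/2}$. Note that $\tr\tilde\Xi_j=0$. By Lemma \ref{lem:design},
\[
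\Big\|\sum_j\tilde\Xi_j^2\Big\|\le C\lambda,\qquad \sum_j\big(\|\tilde b_j\|^2+\|\tilde\Xi_j\|_F^2\big)\le CJ .
\]
Let $U_{jk}=(\tilde b_j+\tilde\Xi_j\zeta)^\top(\tilde b_k+2\tilde\Xi_k\zeta)$. Then $\E U=\Var(\xi)$ and
\[
\E\|U-\E U\|_F^2\le C\sum_{j,k}\big(\|\tilde\Xi_k\tilde b_j\|^2+\|\tilde\Xi_k\tilde\Xi_j\|_F^2\big)\le CJ\lambda .
\]
Gaussian integration by parts gives $\E[\xi_jp(\zeta)]=\E[(\tilde b_j+\tilde\Xi_j\zeta)^\top\nabla p(\zeta)]$ for smooth $p$ of polynomial growth. Take $\xi^*$ independent of $\zeta$, and let $\xi_t=\sqrt t\,\xi+\sqrt{1-t}\,\xi^*$. Then
\[
\Big|\frac d{dt}\E h(\xi_t)\Big|=\frac12\Big|\E\sum_{j,k}\partial_{jk}h(\xi_t)(U_{jk}-\E U_{jk})\Big|\le\frac{\sqrt{3J}}2\,\E\|U-\E U\|_F\le CJ\sqrt\lambda .
\]
Integrating over $t\in[0,1]$ proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:piv}}

Regard
\[
q=(q_1,q_2,q_3)=\Big(\frac{R^\top S^0}\sigma,\ \frac{\|R\|^2}{\sigma^2},\ \frac{\|S^0\|^2-J}{\sqrt J}\Big)
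\]
as a quadratic function of $\xi$. By Lemma \ref{lem:design} and \eqref{eq:omega}, $\|\mathcal K\|\le C\sigma/\sqrt J$. The Hessians of the $q_k$ are therefore bounded, and their gradients are at most $C(\|R\|/\sigma+\|S^0\|/\sqrt J)$. The latter quantity is bounded wherever $q$ is. So for each $h\in C_c^\infty(\R^3)$, the second and third derivatives of $h\circ q$ are bounded uniformly in $n$. Lemma \ref{lem:clt} gives $\E h(q(\xi))-\E h(q(\xi^*))\to0$.

At $\xi^*$, the vectors $R$ and $S^0\sim\mathcal N(0,I_J)$ are independent. Hence $q_1/\sqrt{q_2}\sim\mathcal N(0,1)$, and $q(\xi^*)$ is tight by Lemma \ref{lem:lin}. Any Gaussian vector $Z$ satisfies
\[
\E e^{-t\|Z\|^2}\le(1+2t\,\E\|Z\|^2)^{-1/2},\qquad t\ge0 .
\]
In one dimension this follows from the explicit Laplace transform and $e^{-x}\le(1+2x)^{-1/2}$; the general case follows by diagonalizing. Taking $t=1/(s\sigma^2)$ and using Lemma \ref{lem:lin}, we obtain $\PP(q_2(\xi^*)\le s)\le C\sqrt s$.

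Along any subsequence on which $q(\xi^*)$ converges in law, $q(\xi)$ thus has the same limit, and the second coordinate of this limit is almost surely positive. All claims follow from the continuous mapping theorem. \qed

\section{Proofs of Main Results}

\subsection{Proof of Proposition \ref{prop:prim}}

Let $P_c=\sum_lc_lP_l$. In part 1, $\|P\|=1$, $\|P_c\|_F^2=\sum_lc_l^2K_l$ and $P_c=P_cP$. Hence $\|(P_c)_{[g,g]}\|_F^2\le\|(P_c)_{[g]}\|_F^2\,\|P_{[g,g]}\|$. Summing over $g$ gives $\|\bar P_c\|_F^2\le c\|P_c\|_F^2$, so that $\|P_c-\bar P_c\|_F^2\ge(1-c)\sum_lc_l^2K_l$.

In part 2, let $A=P_c-\bar P_c$ and $p_z=\max_i(P_z)_{ii}$. Then $\|A\|\le C\max_l|c_l|\le C\|A\|_F/\sqrt{K_*}$, and
\[
\|MA\Pi\|_\infty\le C\sum_l|c_l|\le C\sqrt{L/K_*}\,\|A\|_F,\qquad
\|a\|_\infty\le\sqrt{p_z}\,\|a\|\le\sqrt{p_z}\big(\|f_\theta\|+\|A\|\,\|\Pi\|\big).
\]
The claim follows from $\|\Pi\|^2\le Cn$ and $K_*\le n$. \qed

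\subsection{Proof of Theorem \ref{thm:main}}

Let $\delta=\Delta\sqrt\I$. By passing to subsequences, it suffices to show that $\E[\phi_n]-\pw(\delta^2)\to0$ in each of four cases:
\begin{enumerate}[label=(\roman*),nosep]
\item $\Delta=0$ and $\sigma$ is bounded;
\item $\Delta=0$ and $\sigma\to\infty$;
\item $\I/J\to\infty$, $\omega\Delta\to0$, and $\delta$ has a limit in $[-\infty,\infty]$;
\item $\I/J\to\infty$ and $\omega|\Delta|\ge c>0$.
\end{enumerate}

\medskip\noindent\textbf{Step 1: Expansion in cases (i)--(iii).}
Put $t=1+|\delta|$ and $\epsilon=\sqrt{J\lambda}+\omega|\Delta|$. Then $\epsilon\to0$. By \eqref{eq:omega} and Assumption \ref{ass:growth}, $\epsilon\sqrt J=o(t)$. Lemma \ref{lem:lin} gives
\begin{equation}\label{eq:S}
S=F^\top e+\Delta\hat D=S^0+\Delta D+o_P(t).
\end{equation}
By Lemma \ref{lem:cov}, $\hat\Sigma-I=O_P(\epsilon)$ and $\hat\Gamma-\Gamma=O_P(\omega\epsilon)$. Hence $x=\hat\Sigma^{-1}S$ satisfies
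\[
x=S^0+y,\qquad y=\Delta D+o_P(t),\qquad x=O_P(\sqrt J+|\delta|).
\]
It follows that
\[
\hat R-R=-\Gamma y-(\hat\Gamma-\Gamma)x+o_P(1)=O_P(\omega|\delta|)+o_P(\omega).
\]
We have $\omega|\delta|=\omega|\Delta|\sqrt\I=o(\sigma)$ and $\omega\sqrt J\le C\sigma$. In case (iii), the only case in which $\delta$ can be nonzero, we also have $\omega\sqrt J=o(\sigma)$. Therefore
\[
\hat R-R=o_P(\sigma),\qquad (\hat R-R)^\top x=o_P(\sigma t).
\]
By Lemma \ref{lem:piv}, the denominator of $T$ is $\|R\|(1+o_P(1))$, and its numerator is
\[
\hat R^\top x=R^\top S^0+\Delta R^\top D+o_P(\sigma t).
\]
In case (iii), $R-D=O_P(\omega\sqrt J)=o_P(\sqrt\I)$, so $\Delta R^\top D/\|R\|=\delta(1+o_P(1))$. In all three cases we obtain
\begin{equation}\label{eq:T}
T=\frac{R^\top S^0}{\|R\|}+\delta+o_P(1+|\delta|).
\end{equation}
If $\delta$ is bounded, then also
\begin{equation}\label{eq:Q}
Q=S^\top x=\|S^0\|^2+O_P(|\delta|\sqrt J)+o_P(\sqrt J).
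\end{equation}
The exceptional event in the definition of $\phi_n$ has vanishing probability.

\medskip\noindent\textbf{Step 2: Case (i).}
Along a further subsequence, $J$ is constant and $D$, $\mathcal K$, $\Gamma$, $H$ and $\Var(\xi)$ converge. By Lemmas \ref{lem:clt} and \ref{lem:piv}, $(S^0,R)\convD(Z,R_\infty)$, where $Z\sim\mathcal N(0,I_J)$ is independent of $R_\infty$ and $R_\infty\ne0$ almost surely. By Step 1, Lemma \ref{lem:cov} and $K_*\to\infty$,
\[
(T,\ Q,\ \hat w)\convD\Big(\frac{R_\infty^\top Z}{\|R_\infty\|},\ \|Z\|^2,\ w(R_\infty)\Big),
\]
where $w(R_\infty)=1/\{2+R_\infty^\top(H+\Gamma\Gamma^\top)^{-1}R_\infty\}$ is evaluated at the limits of $H$ and $\Gamma$. Given $R_\infty$, the limits of $T^2$ and $Q-T^2$ are independent $\chi^2_1$ and $\chi^2_{J-1}$ variables. The boundary of the acceptance region thus has probability zero. The limiting acceptance probability is $\E[(1-\alpha)^{1-w}(1-\alpha)^w]=1-\alpha$.

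\medskip\noindent\textbf{Step 3: Cases (ii) and (iii).}
We have $\hat H+\hat\Gamma\hat\Sigma^{-1}\hat\Gamma^\top=O_P(\omega^2)$ and $\sigma/\|\hat R\|=O_P(1)$. Since $\sigma^2/\omega^2\ge\min\{\sigma^2,K_*\}/2\to\infty$, it follows that $\hat r\to\infty$ and $\hat w\to0$ in probability. The first critical value in \eqref{eq:test} therefore tends to $c_1(1-\alpha)$. If $|\delta|\to\infty$, then \eqref{eq:T} shows that the test rejects with probability tending to one.

If $\delta$ is bounded, then $Q=J+O_P(\sqrt J)$ by \eqref{eq:Q} and Lemma \ref{lem:piv}. As $p\uparrow1$, $(c_k(p)-k)/\sqrt k\to\infty$ uniformly in $k\ge1$. Indeed, this holds for each fixed $k$, and the central limit theorem covers large $k$. The second rejection event in \eqref{eq:test} thus has vanishing probability. By \eqref{eq:T} and Lemma \ref{lem:piv}, $\E[\phi_n]-\pw(\delta^2)\to0$.

\medskip\noindent\textbf{Step 4: Case (iv).}
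Let $k_n=\min\{\I,K_*\}$. Then $k_n/J\to\infty$ and $\I/\omega^2\ge k_n/2$. In particular $|\delta|\to\infty$, and we must show that $\E[\phi_n]\to1$. We may work on the event that $\hat\Sigma$ and $\hat H$ are positive definite and $\hat R\neq0$, since the test rejects otherwise.

By Lemma \ref{lem:lin} and \eqref{eq:omega}, $\|S\|\ge|D^\top S|/\sqrt\I=|\delta|(1+o_P(1))$. By Lemma \ref{lem:cov}, $\hat\Sigma=O_P(\omega|\Delta|(1+|\Delta|))$. Now $Q\ge\|S\|^2/\|\hat\Sigma\|$, and
\[
\frac{\delta^2}{\omega|\Delta|(1+|\Delta|)}=\frac\I\omega\,\frac{|\Delta|}{1+|\Delta|}\ge\frac{c}{1+c}\,\frac{\I}{\omega^2}.
\]
Hence $k_n/Q=O_P(1)$.

With $\mathcal G=\hat\Gamma\hat\Sigma^{-1/2}$, we have $\hat R=\hat D-\mathcal G\hat\Sigma^{-1/2}S$ and $\|(\hat H+\mathcal G\mathcal G^\top)^{-1/2}\mathcal G\|\le1$. Therefore $\sqrt{\hat r}\le\|\hat H^{-1/2}\hat D\|+\sqrt Q$, where the first term is $O_P(\sqrt\I)$. It follows that $1/\hat w\le2+2Q+O_P(k_n)=O_P(Q)$.

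Lemma 1 of \citet{LM00} gives $\PP(\chi^2_k\ge k+2\sqrt{ks}+2s)\le e^{-s}$, so that $c_k(1-e^{-s})\le2k+3s$. Since $(1-\alpha)^{\hat w}\le1-\alpha\hat w$, the second critical value in \eqref{eq:test} is at most $2J+3\log\{1/(\alpha\hat w)\}=o_P(Q)$. The first is bounded because $\hat w\le1/2$. One of $T^2$ and $Q-T^2$ is at least $Q/2$, so the test rejects with probability tending to one. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

\noindent\textbf{Step 1: The design.}
The $A_l$ have disjoint supports, with $\|A_l\|_F^2=(1-1/m)K$ and $A_l\Pi=(1-1/m)P_l\Pi$. Hence $\ell_n\le2\tau/(mK)$ and $\lambda_n=O(1/K)$, and both assumptions hold. When $\Delta=0$, we have $\Sigma(\theta)=\|A\Pi\|^2+\|A\|_F^2+2\|B\|_F^2$, so that
\[
\I_n=\sum_lb_l\,\frac{(1-1/m)K\tau^2}{1+(1-1/m)\tau}=(1+o(1))\,\kappa_nJ .
\]
For $|\Delta|\le|\Delta_n|\to0$, the error covariance tends to the identity. By \eqref{eq:var}, this changes $\I_n$ by a factor $1+o(1)$.

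\medskip\noindent\textbf{Step 2: A prior.}
Under $\PP_{\Delta,\Pi}$, the vectors $u\sim\mathcal N(\Delta\Pi,I_n)$ and $X\sim\mathcal N(\Pi,I_n)$ are independent. Draw all $b_l$ and $s_{lk}$ independently and uniformly. Then $\Pi\in\mathcal F_n$ with probability tending to one. It therefore suffices to bound the prior-averaged power of a test whose prior-averaged size is at most $\alpha+o(1)$.

The posterior of $\Pi$ given $X$ depends only on the normalized group sums $x_{lk}\sim\mathcal N(\pi_{lk},1)$, and it is independent across $l$. Write $x_l$ and $\pi_l$ for the $K$-vectors of specification $l$. Let $p_l=\PP(b_l=1\mid X)$, $\mu=\E[\Pi\mid X]$ and $\mu_l=\E[\pi_l\mid X]$. Then
\[
\mu_{lk}=p_l\sqrt\tau\,\tanh(\sqrt\tau\,x_{lk}).
\]

\medskip\noindent\textbf{Step 3: Replacing $\Pi$ by $\mu$.}
Under the averaged alternative, the law of $u$ given $X$ is the posterior mixture of the laws $\mathcal N(\pm\Delta_n\Pi,I_n)$, for a fixed sign. Compare it with $\mathcal N(\pm\Delta_n\mu,I_n)$, keeping the same law for $X$. Let $\pi_l$ and $\pi_l'$ be independent draws from the posterior. The $\chi^2$ divergence between the two joint laws is
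\[
\prod_l\E e^{\Delta_n^2Z_l}-1,\qquad Z_l=(\pi_l-\mu_l)^\top(\pi_l'-\mu_l),\qquad \E Z_l=0 .
\]
Given $X$ and $b_l=b_l'=1$, the products $s_{lk}s'_{lk}$ are independent signs with means in $[0,\tau x_{lk}^2]$. If $b_lb_l'=0$, then $\pi_l^\top\pi_l'=0$. For any fixed $t$, Hoeffding's lemma thus gives
\[
\E\big[e^{t\pi_l^\top\pi_l'/\kappa_n}\mid X\big]\le\exp\Big(\frac{4|t|\,\|x_l\|^2}K+\frac{2t^2}{\kappa_n}\Big).
\]
The expectation of the right side is bounded for large $n$. By Jensen's inequality, the same bound holds for $\pi_l^\top\mu_l$ and $\mu_l^\top\mu_l$. H\"older's inequality then gives $\E e^{2|Z_l|/\kappa_n}\le C$. Since $\Delta_n^2\kappa_n=\delta^2/J$ and $\E Z_l=0$, Taylor's formula yields $\E e^{\Delta_n^2Z_l}\le1+C/L^2$. The divergence therefore tends to zero, and so does the total variation distance.

\medskip\noindent\textbf{Step 4: The size of $\mu$.}
Let $\mathcal E$ be the likelihood ratio of $x_l$ for $b_l=1$ against $b_l=0$, so that $p_l=\mathcal E/(1+\mathcal E)$. We have
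\[
\E[\mathcal E\mid b_l=1]=\E[\mathcal E^2\mid b_l=0]=(\cosh\tau)^K\le e^{2\kappa_n}.
\]
By concavity,
\[
\E p_l^2=\E[p_lb_l]=\tfrac12\,\E[p_l\mid b_l=1]\le\frac1{2(1+e^{-2\kappa_n})}.
\]
The pairs $(p_l,x_l)$ are independent and identically distributed, and $\|x_l\|^2/K\to1$ in mean square. Chebyshev's inequality gives
\[
\Delta_n^2\|\mu\|^2\le\frac{2\delta^2}L\sum_lp_l^2\,\frac{\|x_l\|^2}K\le\frac{\delta^2}{1+e^{-2\kappa}}+o_P(1).
\]

\medskip\noindent\textbf{Step 5: The power bound.}
Under the averaged null, $u\sim\mathcal N(0,I_n)$ is independent of $X$. Let $a(X)$ be the conditional size of $\varphi_n$, so that $\E a(X)\le\alpha+o(1)$. By the Neyman--Pearson lemma, the conditional power against the equal mixture of $\mathcal N(\Delta_n\mu,I_n)$ and $\mathcal N(-\Delta_n\mu,I_n)$ is at most $\mathcal P_{a(X)}(\Delta_n^2\|\mu\|^2)$. The function $\mathcal P_a(t)$ is continuous and increasing in each argument. It is concave in $a$, being the power of a most powerful test of level $a$. Steps 3 and 4 and Jensen's inequality complete the proof. \qed

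\subsection{Proof of Corollary \ref{cor:dmwz}}

Assumption 1 of DMWZ implies Assumption \ref{ass:err}. Let $\acute\Pi\in\col(z)$ be the population instrument of their Wald statistic, and consider
\[
\theta_1=(\acute\Pi,0,0),\qquad \theta_2=(0,P-\bar P,0),\qquad \theta_3=(0,0,P-\bar P).
\]
By their definitions, the variances $\Sigma(\theta_k)$ are their $\Psi$, $\Sigma$ and $\Upsilon$. The ratios $D(\theta_k)/\sqrt{\Sigma(\theta_k)}$ are their $\Phi_1^{-1/2}$, $\Phi_2^{-1/2}$ and $0$, so $d_n$ times these ratios tends to $(a_1,a_2,0)$. By their Assumption 4, the correlations of the $S^0(\theta_k)$ tend to $\rho_1$, $\rho_2$ and $0$, and the limiting matrix is nonsingular. Maximizing over the span of the three $\theta_k$ gives $\liminf_nd_n^2\I_n\ge\Lambda$. Part 1 now follows from Theorem \ref{thm:main}.

In part 2, $J$ is fixed and $\I_n\ge\Phi_1^{-1}\to\infty$ by their Assumptions 1 and 2. Their Assumptions 1 and 3 also give
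\[
\bar n\le C,\qquad K\to\infty,\qquad \|\bar P\|\le c<1,\qquad \|MA_1\Pi\|_\infty\le C,\qquad \max_i(P_W)_{ii}\to0,
\]
as well as $\max_i(P_z)_{ii}\le C\max_i\|z_i\|^2/n\to0$. By part 1 of Proposition \ref{prop:prim}, it remains to show that $\ell_n\to0$. If $\max_i\|z_i\|^2=o(K)$, this follows from part 2 of that proposition. If $d_z=1$, every $a\in\col(z)$ is a multiple of $\acute\Pi$. Since $|\rho_1|<1$, each $\theta=(a,tA_1,0)$ then satisfies $\Sigma(\theta)\ge(\|a\|^2+t^2K)/C$ for large $n$. Moreover $\|f_\theta\|_\infty^2\le2\max_i(P_z)_{ii}\|a\|^2+Ct^2$. By \eqref{eq:norm}, $\ell_n\le C\{\max_i(P_z)_{ii}+1/K\}\to0$. \qed

\end{document}
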